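\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}

\title{Pencils of curves of compact type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

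\begin{abstract}
We study non-isotrivial semistable pencils of curves of genus $g\geq 2$ over the projective line whose relative Jacobian is an abelian scheme. Such pencils exist only in positive characteristic. We prove that their fibers are supersingular and that at least $2g+1$ fibers are singular, improving the known lower bound of $4$. The bound follows from an inequality for each singular fiber. We construct pencils in characteristic $2$ showing that this inequality is sharp whenever $g$ is a power of $2$.
\end{abstract}

\maketitle

\section*{Introduction}

A family of curves over the projective line that varies in moduli must have singular fibers. This is a function field counterpart of the scarcity of curves over $\QQ$ with little bad reduction, and its study goes back to Shafarevich and Parshin. Szpiro asked for the least possible number $s$ of singular fibers in a non-isotrivial semistable family. Over the complex numbers, Beauville \cite{Beauville} proved that $s\geq 4$ and conjectured that $s\geq 5$ in genus $g\geq 2$, which was proved by Tan \cite{Tan}. No lower bound can grow with the genus, as Beauville also constructed families of arbitrarily large genus with six singular fibers.

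In characteristic $p$, Szpiro \cite{Szpiro} proved that $s\geq 3$ and Nguyen \cite{Nguyen} that $s\geq 4$. Beauville's conjecture fails there: Sun and Xu \cite[Theorem 1.5]{SunXu} recently found a family of genus $2$ in characteristic $5$ with four singular fibers. Lu, Tan, Xu and Zuo \cite{LTXZ} showed that if the Jacobian of the family degenerates at all, then it degenerates at four or more points.

This leaves the families in which the curves degenerate and the Jacobians never do. Over $\CC$ there are none, and the obstruction is topological; see Smith's appendix to \cite{ABKP}. In characteristic $p$ they were discovered by Moret-Bailly \cite{MB1,MB2}. He divided the square of a supersingular elliptic curve by a moving subgroup $\alpha_p$ and obtained families of genus $2$ with $5p-5$ singular fibers. The subject of this paper is Szpiro's question for this exceptional class of families, in every genus. As far as we know, the best lower bound available for it has been Nguyen's, and it was not known whether Beauville's conjecture holds for it or which Jacobians can occur.

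\medskip

\noindent Let $k$ be an algebraically closed field of characteristic $p>0$. By a pencil we mean a relatively minimal semistable fibration $f\colon X\to\PP^1$ of genus $g\geq 2$ on a smooth projective surface over $k$, and we write $s(f)$ for its number of singular fibers. The pencil is of compact type if its relative Jacobian is an abelian scheme. In that case every node $\nu$ of a fiber separates the fiber into two curves, of genera $g_\nu$ and $g-g_\nu$. We define the weight of the fiber $X_t$, and the total weight, by
\[
w(t)=\sum_{\nu\in X_t}g_\nu(g-g_\nu),\qquad w(f)=\sum_{t\in\PP^1(k)}w(t).
\]

\medskip

\noindent{\bf The main results.} The paper has three parts. The first determines the Jacobians of a pencil of compact type, the second counts its singular fibers, and the third gives examples and consequences for arbitrary pencils.

\medskip

\noindent\textit{\S 1. The Jacobians.}\; An abelian scheme over $\PP^1$ may contain any abelian variety as a factor, since one can multiply a Moret-Bailly family by a constant one. For Jacobians there is a single possible isogeny class (Theorem~\ref{thm:ss}).

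\medskip

\noindent{\bf Theorem.} \textit{In a non-isotrivial pencil of compact type, the Jacobian of every fiber is isogenous to a power of a supersingular elliptic curve.}

\medskip

\noindent We deduce this from a criterion for the Albanese variety of a surface to be supersingular (Proposition~\ref{prop:criterion}). The criterion is close in spirit to the work of Oort and de Jong \cite{OdJ} on the rigidity of hyperelliptic curves in abelian varieties, where supersingularity also accounts for the exceptions.

\medskip

\noindent\textit{\S 2. The singular fibers.}\; Our main result says that no fiber carries a large share of the total weight (Theorem~\ref{thm:main} and Proposition~\ref{prop:equality}).

\medskip

\noindent{\bf Theorem.} \textit{Let $f$ be a non-isotrivial pencil of compact type and genus $g$. Then $w(f)>0$ and
\[
w(t)\leq \frac{w(f)}{2g+1}\qquad\text{for every }t\in\PP^1(k).
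\]
Consequently $s(f)\geq 2g+1$. If $s(f)=2g+1$, then $p$ divides $g$.}

\medskip

\noindent Thus Beauville's conjecture holds for pencils of compact type, and five singular fibers are possible only for $g=p=2$.

The proof studies the maps from $X$ to a supersingular elliptic curve. They span a Euclidean space of dimension $4g$, in which every node defines an orthogonal projection. The fibers of each such map have self-intersection zero, and this imposes a quartic identity on the projections. We then apply the method of fourth moments from the theory of spherical designs. It is the method behind the bound $n/2+1$ for the number of mutually unbiased bases of $\RR^n$ \cite{DGS,CCKS}; identities of the same kind for projections define the tight $2$-fusion frames of \cite{BE}.

\medskip

\noindent\textit{\S 3. Examples and applications.}\; We construct pencils of compact type of unbounded genus, which show that the constant $2g+1$ in the weight inequality is optimal for infinitely many $g$ (Theorem~\ref{thm:examples}).

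\medskip

\noindent{\bf Theorem.} \textit{Let $p=2$ and $g=2^r$ with $r\geq 1$. There is a non-isotrivial pencil $f$ of compact type and genus $g$ with $s(f)=g^2+1$ and $w(\infty)=w(f)/(2g+1)$.}

\medskip

\noindent Together with \cite{LTXZ}, our results show that the Jacobian of any non-isotrivial pencil degenerates at four or more points, unless the pencil is supersingular and has more than $2g$ singular fibers (Corollary~\ref{cor:all}).

\medskip

\noindent\textit{Remark.} The bound $s(f)\geq 2g+1$ is attained for $g=2$. We do not determine the exact minimum of $s(f)$ for a given $g>2$, or its dependence on $p$.

\section{The Jacobians of a pencil of compact type}

\subsection{Pencils}\label{sec:pencils}
Throughout, $k$ is algebraically closed of characteristic $p>0$ and $\ell\neq p$ is a prime. We fix an isomorphism $\ZZ_\ell(1)\cong\ZZ_\ell$ over $k$ and write $H^i(\,\cdot\,)$ for \'etale cohomology with coefficients in $\QQ_\ell$.

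A {\bf pencil} of genus $g\geq 2$ is a morphism $f\colon X\to\PP^1$ from a smooth projective surface, with smooth generic fiber of genus $g$, whose fibers are connected, reduced, have at worst nodes, and contain no $(-1)$-curve. It is {\bf non-isotrivial} if its smooth closed fibers are not all isomorphic. A fiber is of {\bf compact type} if its components are smooth and its dual graph is a tree, and the pencil is of compact type if all its fibers are. This is equivalent to $\Pic^0_{X/\PP^1}$ being an abelian scheme, and also to the Jacobian of the generic fiber having good reduction everywhere \cite[Chapter 9]{BLR}.

Conversely, let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over $k(t)$ whose Jacobian has good reduction everywhere. By \cite[Theorem 2.4]{DM}, the minimal regular model of $C$ is semistable, so it is a pencil of compact type.

Let $f$ be a pencil of compact type and let $F$ be the class of a fiber. By a {\bf node} we mean a singular point of a fiber. A node $\nu$ separates its fiber into two connected curves. We choose one of them, denote it by $Z_\nu$, and let $g_\nu$ be its arithmetic genus. Then
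\[
0<g_\nu<g.
\]
Indeed, if one of the two curves were a tree of rational curves, a component of it farthest from $\nu$ would be a $(-1)$-curve. The {\bf weight} $w(t)=\sum_{\nu\in X_t}g_\nu(g-g_\nu)$ is therefore positive exactly when $X_t$ is singular. It does not depend on the choices of the $Z_\nu$.

\subsection{The cohomology of the total space}

\begin{lem}\label{lem:cohomology}
Let $f\colon X\to\PP^1$ be a pencil of compact type.
\begin{enumerate}
\item The sheaf $R^1f_*\ZZ_\ell$ is constant. For every $t$, restriction is an isomorphism
\[
H^1(X)\cong H^1(X_t)=\bigoplus_{\Gamma}H^1(\Gamma),
\]
where $\Gamma$ runs over the components of $X_t$.
\item There is a class $S\in\NS(X)_\QQ$ with $S^2=0$ such that every $\xi\in H^2(X)$ satisfies
\begin{align}
\xi&=(\xi\cdot F)\,S+(\xi\cdot S)\,F-\sum_\nu(\xi\cdot Z_\nu)\,Z_\nu,\label{eq:expansion}\\
\xi^2&=2(\xi\cdot F)(\xi\cdot S)-\sum_\nu(\xi\cdot Z_\nu)^2.\label{eq:square}
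\end{align}
In particular, $H^2(X)$ is spanned by divisor classes.
\end{enumerate}
\end{lem}

\begin{proof}
A torsion line bundle on a fiber has degree zero on each component. By the Kummer sequence, $R^1f_*\mu_{\ell^n}$ is therefore the $\ell^n$-torsion of the abelian scheme $\Pic^0_{X/\PP^1}$. It is finite \'etale over $\PP^1$, hence constant.

In the Leray spectral sequence for $f$ and $\QQ_\ell$ we thus have $E_2^{1,0}=E_2^{1,1}=0$. The differential $E_2^{0,1}\to E_2^{2,0}=H^2(\PP^1)$ vanishes because $F\neq0$ in $H^2(X)$. So $H^1(X)\cong H^1(X_t)$. The latter is the sum of the $H^1(\Gamma)$ because the dual graph is a tree, which proves (1). We also see that the kernel of $H^2(X)\to H^0(\PP^1,R^2f_*\QQ_\ell)$ is spanned by $F$. That is, a class of degree zero on every component of every fiber is a multiple of $F$.

For two divisors supported on the same fiber we have
\[
\Bigl(\sum_\Gamma a_\Gamma\Gamma\Bigr)\cdot\Bigl(\sum_\Gamma b_\Gamma\Gamma\Bigr)=-\sum_{\nu}(a_{\Gamma_\nu}-a_{\Gamma'_\nu})(b_{\Gamma_\nu}-b_{\Gamma'_\nu}),
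\]
where $\nu$ runs over the nodes of that fiber and $\Gamma_\nu,\Gamma'_\nu$ are the components through $\nu$. The coefficients of $Z_\nu$ jump only at $\nu$. Hence $Z_\nu^2=-1$ and $Z_\nu\cdot Z_{\nu'}=0$ for $\nu\neq\nu'$. A fiber has one more component than it has nodes, so its components lie in the span of $F$ and the $Z_\nu$.

Choose $S_0\in\NS(X)_\QQ$ with $S_0\cdot F=1$, and put
\[
S_1=S_0+\sum_\nu(S_0\cdot Z_\nu)Z_\nu,\qquad S=S_1-\tfrac12(S_1^2)F.
\]
Then $S\cdot F=1$, $S\cdot Z_\nu=0$ and $S^2=0$. For $\xi\in H^2(X)$, the class $\xi-(\xi\cdot F)S+\sum_\nu(\xi\cdot Z_\nu)Z_\nu$ is orthogonal to $F$ and to all the $Z_\nu$. It is therefore a multiple of $F$, and intersecting with $S$ shows that the coefficient is $\xi\cdot S$. This proves \eqref{eq:expansion}, and \eqref{eq:square} follows.
\end{proof}

Let $\alpha\colon X\to A$ be the Albanese morphism. It induces an isomorphism $H^1(A)\cong H^1(X)$. By Lemma~\ref{lem:cohomology}, $A$ has dimension $g$, and for every $t$ the homomorphism
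\begin{equation}\label{eq:isogeny}
\Jac(X_t)=\prod_{\Gamma\subset X_t}\Jac(\Gamma)\longrightarrow A
\end{equation}
induced by $\alpha$ is an isogeny.

\begin{lem}\label{lem:surface}
If $f$ is a non-isotrivial pencil of compact type, then $\alpha(X)$ is a surface.
\end{lem}

\begin{proof}
Otherwise $\alpha(X)$ is a curve, and $\alpha$ factors through its normalization $Y$. For a smooth fiber $X_t$, the composition $H^1(A)\to H^1(Y)\to H^1(X_t)$ is an isomorphism. So $Y$ has genus at least $g$ and $X_t\to Y$ is non-constant. As $g\geq2$, the Hurwitz formula shows that $X_t\to Y$ is purely inseparable. Its degree $p^e$ does not depend on $t$, and so $X_t^{(p^e)}\cong Y$ for all smooth fibers. Since $k$ is perfect, these fibers are all isomorphic, a contradiction.
\end{proof}

\subsection{A criterion for supersingularity}
An abelian variety is {\bf supersingular} if all its Newton slopes equal $1/2$. We use two standard facts. In an abelian scheme in characteristic $p$, the locus of supersingular fibers is closed \cite[Theorem 2.3.1]{Katz}. Over $k$, a supersingular abelian variety is isogenous to a power of any given supersingular elliptic curve \cite[Theorem 4.2]{Oort}.

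\begin{prop}\label{prop:criterion}
Let $\alpha\colon X\to A$ be a morphism from a smooth projective surface to an abelian variety over $k$. Assume that $\alpha(X)$ is a surface, that $\alpha^*$ is injective on $H^1(A)$, and that $\alpha^*H^2(A)$ lies in the span of the divisor classes of $X$. Then $A$ is supersingular.
\end{prop}

\begin{proof}
Let $L$ be an ample line bundle on $A$. The first assumption says that $(\alpha^*L)^2>0$.

We begin with the case $k=\overline{\FF}_p$. Suppose that $A$ is not supersingular. Then there is a surjective homomorphism $\pi\colon A\to B$ onto a simple abelian variety that is not supersingular. Let $M$ be an ample line bundle on $B$. Choose a finite field $\FF_q$ over which all these objects, as well as generators of $\NS(X)$, are defined, and let $\Phi$ denote the $q$-Frobenius endomorphisms. No eigenvalue $\lambda$ of $\Phi^*$ on $H^1(B)$ satisfies $\lambda^2=q$. Otherwise $\Phi^2-q$ would be an endomorphism of the simple abelian variety $B$ that is not an isogeny, hence zero, and $B$ would be supersingular.

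Write $H^1(A)\otimes\overline{\QQ}_\ell=\bigoplus_\lambda H_\lambda$ for the decomposition into generalized eigenspaces of $\Phi^*$. Since $\Phi^*$ multiplies the divisor classes of $X$ by $q$, the last assumption gives
\begin{equation}\label{eq:vanishing}
\alpha^*(a\cup b)=0\qquad\text{for }a\in H_\lambda,\ b\in H_\mu,\ \lambda\mu\neq q.
\end{equation}
Recall that $H^2=\bigwedge^2H^1$ for an abelian variety. The class of $\pi^*M$ is thus a sum of terms $a\cup a'$ with $a\in H_\lambda$, $a'\in H_{q/\lambda}$ and $\lambda$ an eigenvalue on $H^1(B)$. The class of $L$ is a sum of terms $b\cup b'$ with $b\in H_\mu$ and $b'\in H_{q/\mu}$. If $\alpha^*(a\cup a'\cup b\cup b')\neq0$, then both $\alpha^*(a\cup b)$ and $\alpha^*(a\cup b')$ are nonzero. By \eqref{eq:vanishing} this forces $\lambda\mu=q$ and $\lambda=\mu$, so $\lambda^2=q$, which we have excluded. Therefore
\[
\alpha^*L\cdot\alpha^*\pi^*M=0.
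\]
The class $\alpha^*\pi^*M$ is nef and $(\alpha^*L)^2>0$. By the Hodge index theorem, $\alpha^*\pi^*M$ is numerically trivial. So $\pi\circ\alpha$ is constant, which contradicts the injectivity of $\alpha^*\pi^*$ on $H^1(B)$.

For general $k$, choose a finitely generated $\FF_p$-subalgebra $R\subset k$ over which $X$ extends to a smooth projective scheme, $A$ to an abelian scheme, $\alpha$ to a morphism and $L$ to a relatively ample line bundle. We may assume that line bundles generating $\NS(X)$ extend as well. By smooth and proper base change, the three assumptions hold for every geometric fiber over $\Spec R$. By the first case, the fibers of $A$ at the closed points of $\Spec R$ are supersingular. These points are dense, so $A$ is supersingular.
\end{proof}

\begin{thm}\label{thm:ss}
Let $f\colon X\to\PP^1$ be a non-isotrivial pencil of compact type and genus $g$, and let $E$ be a supersingular elliptic curve over $k$. Then the Albanese variety of $X$ and the Jacobians of all the fibers are isogenous to $E^g$.
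\end{thm}

\begin{proof}
By Lemmas~\ref{lem:cohomology} and \ref{lem:surface}, Proposition~\ref{prop:criterion} applies to the Albanese morphism. The statement about the fibers follows from \eqref{eq:isogeny}.
\end{proof}

\section{The singular fibers of a pencil of compact type}

In this section $f\colon X\to\PP^1$ is a non-isotrivial pencil of compact type and genus $g$, with Albanese morphism $\alpha\colon X\to A$. We fix a supersingular elliptic curve $E$.

\subsection{Maps to a supersingular elliptic curve}\label{sec:maps}
Since $\End(E)$ has rank $4$, Theorem~\ref{thm:ss} shows that the real vector space
\[
V=\Hom(A,E)\otimes\RR
\]
has dimension $4g$. For $u\in\Hom(A,E)$, let $\xi_u\in\NS(X)$ be the class of $(u\circ\alpha)^*\calO_E([0])$. By the theorem of the cube, $\xi_u$ is a quadratic function of $u$. Every $D\in\NS(X)_\QQ$ thus defines a rational quadratic form
\[
N_D(u)=D\cdot\xi_u,
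\]
which we extend to $V$. We abbreviate $N=N_F$ and $N_\nu=N_{Z_\nu}$.

For each $t$, the isogeny \eqref{eq:isogeny} gives a decomposition, defined over $\QQ$,
\begin{equation}\label{eq:decomposition}
V=\bigoplus_{\Gamma\subset X_t}V_\Gamma,\qquad V_\Gamma=\Hom(\Jac(\Gamma),E)\otimes\RR.
\end{equation}
Each $\Jac(\Gamma)$ is supersingular, so $V_\Gamma$ has dimension $4g(\Gamma)$.

\begin{prop}\label{prop:quartic}
\begin{enumerate}
\item The form $N$ is positive definite, and every decomposition \eqref{eq:decomposition} is orthogonal for $N$.
\item Let $P_\nu$ be the orthogonal projection onto $\bigoplus_{\Gamma\subset Z_\nu}V_\Gamma$. It has rank $4g_\nu$, and $N_\nu(v)=N(P_\nu v)$ for all $v\in V$.
\item For all $v\in V$,
\begin{equation}\label{eq:quartic}
\sum_\nu N_\nu(v)^2=2\,N(v)\,N_S(v).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be a component of $X_t$. For $u\in\Hom(A,E)$, the number $N_\Gamma(u)$ is the degree of the map $u\circ\alpha\colon\Gamma\to E$. It depends only on the component of $u$ in $V_\Gamma$, and it is positive when that component is nonzero. A rational quadratic form that is positive on nonzero rational vectors is positive definite. So $N_\Gamma$ is the pullback of a positive definite form on $V_\Gamma$ under the projection $V\to V_\Gamma$. Statements (1) and (2) follow, because $N=\sum_{\Gamma\subset X_t}N_\Gamma$ and $N_\nu=\sum_{\Gamma\subset Z_\nu}N_\Gamma$.

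The class $\xi_u$ is pulled back from a curve, so $\xi_u^2=0$. By \eqref{eq:square}, the identity \eqref{eq:quartic} holds on the lattice $\Hom(A,E)$. Both sides are polynomials, so it holds on $V$.
\end{proof}

\subsection{An identity for orthogonal projections}
The next lemma is a fourth moment computation of the kind used in \cite{DGS,BE}. We allow an arbitrary quadratic form $Q$ in the hypothesis, since we have no control over $N_S$.

\begin{lem}\label{lem:moments}
Let $V$ be a Euclidean space of dimension $n$, and let $P_1,\dots,P_m$ be orthogonal projections of ranks $d_1,\dots,d_m$. Suppose that there is a quadratic form $Q$ such that
\[
\sum_{i=1}^m|P_iv|^4=|v|^2\,Q(v)\qquad\text{for all }v\in V.
\]
Then, for every orthonormal basis $v_1,\dots,v_n$ of $V$,
\[
\sum_{i=1}^m\sum_{j=1}^n\Bigl(|P_iv_j|^2-\frac{d_i}{n}\Bigr)^2=\frac{2}{n+2}\sum_{i=1}^m\frac{d_i(n-d_i)}{n}.
\]
\end{lem}

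\begin{proof}
If $\gamma$ is a standard Gaussian vector in $V$, then $|P_i\gamma|^4$ has mean $d_i(d_i+2)$ and $|\gamma|^4$ has mean $n(n+2)$. The length and the direction of $\gamma$ are independent. Hence the average of $|P_iv|^4$ over the unit sphere is $d_i(d_i+2)/(n(n+2))$.

The sum $\sum_jQ(v_j)$ is the trace of $Q$, which is $n$ times the average of $Q$ over the unit sphere. On that sphere $Q(v)=\sum_i|P_iv|^4$. Therefore
\[
\sum_{i,j}|P_iv_j|^4=\sum_jQ(v_j)=\sum_i\frac{d_i(d_i+2)}{n+2}.
\]
Since $\sum_j|P_iv_j|^2=d_i$, the left side of the asserted identity equals
\[
\sum_i\Bigl(\frac{d_i(d_i+2)}{n+2}-\frac{d_i^2}{n}\Bigr)=\sum_i\frac{2d_i(n-d_i)}{n(n+2)}.\qedhere
\]
\end{proof}

\subsection{The weight inequality}

\begin{thm}\label{thm:main}
Let $f$ be a non-isotrivial pencil of compact type and genus $g$.
\begin{enumerate}
\item For every $t\in\PP^1(k)$,
\begin{equation}\label{eq:local}
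w(t)\leq\frac{w(f)}{2g+1}.
\end{equation}
\item Equality holds in \eqref{eq:local} if and only if $N_\nu=(g_\nu/g)N$ on $V_\Gamma$ for every component $\Gamma$ of $X_t$ and every node $\nu$ outside $X_t$.
\item We have $w(f)>0$ and $s(f)\geq 2g+1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:quartic}, Lemma~\ref{lem:moments} applies to the Euclidean space $(V,N)$ and the projections $P_\nu$, with $n=4g$ and $d_\nu=4g_\nu$. For every orthonormal basis $v_1,\dots,v_{4g}$ it gives
\begin{equation}\label{eq:anybasis}
\sum_\nu\sum_j\Bigl(N_\nu(v_j)-\frac{g_\nu}{g}\Bigr)^2=\frac4g\cdot\frac{w(f)}{2g+1}.
\end{equation}
Call the basis adapted to $t$ if it is a union of orthonormal bases of the spaces $V_\Gamma$, for $\Gamma\subset X_t$. Take such a basis, and let $\nu$ be a node of $X_t$. Then $N_\nu(v_j)$ equals $1$ for $4g_\nu$ values of $j$ and $0$ for the others. So $\nu$ contributes $4g_\nu(g-g_\nu)/g$ to the left side of \eqref{eq:anybasis}. Subtracting these contributions, we obtain
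\begin{equation}\label{eq:defect}
\frac{w(f)}{2g+1}-w(t)=\frac g4\sum_{\nu\notin X_t}\sum_j\Bigl(N_\nu(v_j)-\frac{g_\nu}{g}\Bigr)^2.
\end{equation}
This proves (1). It also proves (2), because \eqref{eq:defect} holds for every adapted basis and every unit vector of a space $V_\Gamma$ belongs to one.

Suppose that $w(f)=0$, so that there are no nodes. Then \eqref{eq:quartic} gives $N_S=0$, and by \eqref{eq:expansion} every $\xi_u$ is a multiple of $S$. Choose an isogeny $(u_1,\dots,u_g)\colon A\to E^g$. The class $\sum_i\xi_{u_i}$ is the pullback of an ample class on $A$, and its square is zero because $S^2=0$. This contradicts Lemma~\ref{lem:surface}. Hence $w(f)>0$. Summing \eqref{eq:local} over the singular fibers gives $w(f)\leq s(f)\,w(f)/(2g+1)$, which proves (3).
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{prop:equality}
If $s(f)=2g+1$, then $g_\nu/g\in\ZZ[1/p]$ for every node $\nu$, and so $p$ divides $g$. In particular, $s(f)=5$ is possible only if $g=p=2$.
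\end{prop}

\begin{proof}
If $s(f)=2g+1$, then \eqref{eq:local} is an equality for every singular fiber. Given a node $\nu$, choose a singular fiber $X_t$ not containing it and a component $\Gamma\subset X_t$ of positive genus. By Theorem~\ref{thm:main}(2), the rational quadratic forms $N_\nu$ and $(g_\nu/g)N$ agree on $\Hom(\Jac(\Gamma),E)\otimes\QQ$. They still agree after extending scalars to $\QQ_\ell$.

The map
\[
\Hom(A,E)\otimes\QQ_\ell\longrightarrow\Hom\bigl(H^1(E),H^1(X)\bigr),\qquad u\longmapsto\alpha^*u^*,
\]
is injective \cite[\S19, Theorem 3]{Mumford}. Both sides have dimension $4g$, so it is bijective. Under the decomposition of $H^1(X)$ in Lemma~\ref{lem:cohomology}(1), it identifies $\Hom(\Jac(\Gamma),E)\otimes\QQ_\ell$ with $\Hom(H^1(E),H^1(\Gamma))$. Let $\epsilon_1,\epsilon_2$ be a basis of $H^1(E)$ whose cup product is the class of a point. Then
\[
N_D(u)=D\cdot(\alpha^*u^*\epsilon_1\cup\alpha^*u^*\epsilon_2)\qquad\text{for all }u\in\Hom(A,E)\otimes\QQ_\ell.
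\]

Choose $a,b\in H^1(\Gamma,\ZZ_\ell)$ whose cup product has degree $1$. Extend them by zero to the other components of $X_t$ and regard them as classes on $X$. As $R^1f_*\ZZ_\ell$ is constant, their restrictions to every fiber are integral. Let $u\in\Hom(\Jac(\Gamma),E)\otimes\QQ_\ell$ be the element that sends $\epsilon_1,\epsilon_2$ to $a,b$. Then $N(u)=1$, and so
\[
g_\nu/g=N_\nu(u)=Z_\nu\cdot(a\cup b)\in\ZZ_\ell.
\]
This holds for all $\ell\neq p$, so $g_\nu/g\in\ZZ[1/p]$. Since $0<g_\nu<g$, the prime $p$ divides $g$. Finally, $s(f)=5$ forces $g=2$ by Theorem~\ref{thm:main}, and then $p=2$.
\end{proof}

\section{Examples and applications}

\subsection{Pencils of large genus in characteristic $2$}
Let $p=2$ and $q=2^r$ with $r\geq1$. Let $D$ be the smooth projective curve
\[
D\colon\quad y^2+y=x^{q+1},
\]
which has genus $q/2$. These curves, and fiber products of such curves, were used by van der Geer and van der Vlugt \cite{GV1,GV2} to construct supersingular curves. We take the fiber product of $D$ with a moving translate of itself. Put $a=t^{2q}$ and consider the equations
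\begin{equation}\label{eq:example}
y^2+y=x^{q+1},\qquad y'^2+y'=(x+a)^{q+1}.
\end{equation}

\begin{thm}\label{thm:examples}
The equations \eqref{eq:example} define the function field of a smooth projective curve $C$ of genus $g=q$ over $k(t)$. Its minimal regular model $f\colon X\to\PP^1$ is a non-isotrivial pencil of compact type. The singular fibers lie exactly over the $q^2+1$ points of $\PP^1(\FF_{q^2})$, and
\[
w(\infty)=\frac{w(f)}{2g+1}.
\]
\end{thm}

\begin{proof}
We first compute the genus. Put
\[
c=t+t^{q^2},\qquad z=y+y'+\sum_{i=0}^{r-1}(t^2x)^{2^i}.
\]
The sum of the right sides of \eqref{eq:example} is $(t^2x)^q+a^qx+a^{q+1}$. Hence
\begin{equation}\label{eq:z}
z^2+z=c^2x+a^{q+1}.
\end{equation}
Where $c\neq0$ we may eliminate $x$ and $y'$, and \eqref{eq:example} becomes
\[
y^2+y=c^{-2q-2}\bigl(z^{2q}+z^q+a^{q(q+1)}\bigr)\bigl(z^2+z+a^{q+1}\bigr).
\]
The substitution $y_1=y+c^{-q-1}z^{q+1}$ removes the term in $z^{2q+2}$. It gives an equation $y_1^2+y_1=P(z)$, where $P$ has coefficients in $k[t,c^{-1}]$, degree $2q+1$, and leading coefficient $c^{-2q-2}$. This equation defines a smooth projective hyperelliptic curve of genus $q$ over $k[t,c^{-1}]$. So $C$ has genus $q$, and it has good reduction outside $\PP^1(\FF_{q^2})$.

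We next determine the Jacobian. There are two maps of degree $2$ from $C$ to $D_{k(t)}$,
\[
\pi=(x,y),\qquad \pi'=(x+a,y').
\]
Let $\iota$ be the involution $(x,y,y')\mapsto(x,y+1,y')$. Then $\pi'\circ\iota=\pi'$, while $\pi\circ\iota$ is $\pi$ followed by the hyperelliptic involution of $D$. On the first cohomology of the geometric curve, $\iota$ therefore acts by $-1$ on $\pi^*H^1(D)$ and by $+1$ on $\pi'^*H^1(D)$. These two subspaces have dimension $q$ each, so they are complementary. It follows that $\Jac(C)$ is isogenous over $k(t)$ to the constant abelian variety $\Jac(D)^2$, and it has good reduction everywhere. By \S\ref{sec:pencils}, $f$ is a pencil of compact type. The involution $\iota$ extends to $X$ by minimality. The maps $\pi,\pi'$ extend to morphisms $X\to D$ because $D$ has positive genus.

To describe the remaining fibers, we use the following fact. A divisorial valuation of $k(X)$ lying over a point $t_0$, whose residue field has positive genus, is the valuation of a component of $X_{t_0}$. Indeed, every other divisorial valuation over $t_0$ appears after finitely many blow-ups of points and has rational residue field.

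Let $t_0\in\FF_{q^2}$. The equations \eqref{eq:example} define a smooth affine surface birational to $X$. By \eqref{eq:z}, its fiber over $t_0$ is a disjoint union of two copies of the affine part of $D$, distinguished by the value of $z$ and exchanged by $\iota$. So $X_{t_0}$ has two components $\Gamma_1,\Gamma_2$ of genus $q/2$, exchanged by $\iota$, and its other components are rational.

For $t_0=\infty$, consider the valuation defined by the divisor $\{\infty\}\times D$ on $\PP^1\times D$. Extend it to $k(X)$ along each of the maps $(f,\pi)$ and $(f,\pi')$. The residue fields of both extensions contain $k(D)$. For the first extension $x$ is a unit and $x+a$ has a pole, and for the second it is the other way around. So $X_\infty$ has two distinct components $\Gamma,\Gamma'$ of genus at least $q/2$, hence exactly $q/2$. Moreover, $\pi'$ contracts $\Gamma$ and $\pi$ contracts $\Gamma'$. We have now found all the singular fibers. Their stable models are singular, so the moduli map $\PP^1\to\overline{M}_g$ is non-constant and $f$ is non-isotrivial.

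It remains to check the condition of Theorem~\ref{thm:main}(2) at $\infty$. The maps $X\to E$ that factor through $\pi$ span a subspace of $V$ of dimension $2q$. They are constant on $\Gamma'$, so this subspace is $V_\Gamma$. In the same way, $V_{\Gamma'}$ is spanned by the maps that factor through $\pi'$. Thus $\iota$ acts by $-1$ on $V_\Gamma$ and by $+1$ on $V_{\Gamma'}$. Let $v$ belong to one of these two spaces, and let $t_0\in\FF_{q^2}$. Since $\iota$ exchanges $\Gamma_1$ and $\Gamma_2$,
\[
N_{\Gamma_2}(v)=N_{\Gamma_1}(\pm v)=N_{\Gamma_1}(v).
\]
These two numbers add up to $N(v)$, so both equal $N(v)/2$. Every node $\nu$ of $X_{t_0}$ has $g_\nu=g/2$, and $N_\nu$ is $N_{\Gamma_1}$ or $N_{\Gamma_2}$. Hence $N_\nu(v)=(g_\nu/g)N(v)$, as required.
\end{proof}

\begin{rmk}
For $q=2$ the pencil has genus $2$ and five singular fibers, as does Moret-Bailly's pencil in characteristic $2$. Thus $5$ is the least number of singular fibers of a non-isotrivial pencil of compact type, taken over all genera and all characteristics.
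\end{rmk}

\subsection{Arbitrary pencils}
Lu, Tan, Xu and Zuo \cite{LTXZ} proved that a non-isotrivial pencil in positive characteristic that is not of compact type has at least four fibers that are not of compact type. Our theorems describe the pencils that their hypothesis excludes.

\begin{cor}\label{cor:all}
Let $f$ be any non-isotrivial pencil of genus $g\geq2$ over $k$. Exactly one of the following holds.
\begin{enumerate}
\item At least four fibers of $f$ are not of compact type.
\item All fibers are of compact type, their Jacobians are supersingular, and $s(f)\geq 2g+1$.
\end{enumerate}
In particular, if $s(f)=4$, then none of the singular fibers is of compact type.
\end{cor}

\begin{proof}
If $f$ is not of compact type, then (1) holds by \cite{LTXZ}. If it is, then (2) holds by Theorems~\ref{thm:ss} and \ref{thm:main}. The last statement follows because $4<2g+1$.
\end{proof}

\end{document}
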